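\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Drinfeld modules with infinitely many Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $q$ and in every rank $r\geq 2$, there is a Drinfeld module over $\F_q[\theta]$, without non-zero torsion points in $\F_q[\theta]$, which has infinitely many Wieferich primes in every base. This settles an existence problem raised by X.~Caruso, Q.~Gazda and A.~Lucas in 2024. We also show that the number of Wieferich primes of degree at most $N$, which was expected to be about $\log N$, can grow exponentially with $N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

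It is not known whether $2^{p-1}\equiv 1\pmod{p^2}$ for infinitely many prime numbers $p$, and the same holds if $2$ is replaced by any larger integer (see \cite{KAT2}). This problem has a counterpart over $A:=\F_q[\theta]$, where $\F_q$ is a finite field with $q$ elements. Following D.~Thakur (see \cite{THA}), a prime $P$ of $A$, that is a monic irreducible polynomial, is a Wieferich prime for the Carlitz module $C$ if $C_{P-1}(1)\equiv 0\pmod{P^2}$. For $q>2$, these are the primes that divide the $P$-adic zeta value at one. They have been searched for extensively (\cite{BB}, \cite{NIE}), but there is no $q$ for which they are known to be infinite in number. X.~Caruso, Q.~Gazda and A.~Lucas extended the definition, and the link with $L$-values, to all Drinfeld modules over $A$ (\cite{CGL}, see also \cite{LUC}). They proved that Wieferich primes of a given degree occur with the expected frequency on average over Drinfeld modules of large rank, and they pointed out that this does not provide even one Drinfeld module with infinitely many Wieferich primes. To our knowledge, no example has been found since. In this article we construct such Drinfeld modules, for every $q$ and in every rank $r\geq 2$.

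Let $\phi$ be a Drinfeld module over $A$ and let $x\in A$. According to \cite{CGL}, a prime $P$ is \emph{$\phi$-Wieferich in base $x$} if $x$ has the same annihilator in the $A$-modules $\phi(A/PA)$ and $\phi(A/P^2A)$. This is of interest only when $x$ is not a torsion point. In the usual model, $P$ has this property with probability $q^{-\deg P}$. The expected number of Wieferich primes of degree at most $N$ is then
\begin{equation}\label{model}
\sum_{\deg P\leq N}q^{-\deg P}=\log N+O(1).
\end{equation}
The primes that we produce satisfy the stronger condition
$$\phi_P(A)\subset P^2A.$$
We call them \emph{universal Wieferich primes}, since they are exactly the primes that are $\phi$-Wieferich in every base prime to $P$ (Lemma \ref{lemuniv}). We denote by $W_\phi(N)$ the number of those of degree at most $N$.

We begin with the simplest case. Let $q=2$ and $\phi_\theta=\theta+\tau^2$, so that $\phi_\theta(x)=\theta x+x^4$. The point $1$ is not a torsion point, and
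$$\phi_{\theta^2+\theta+1}(1)=\theta^4+\theta^2+1=(\theta^2+\theta+1)^2.$$
This congruence is the first of an infinite sequence: for every $j\geq 0$, the polynomial
$$\theta^{2\cdot 3^j}+\theta^{3^j}+1$$
is a universal Wieferich prime for $\phi$.

In general, we work with the Drinfeld modules given by
\begin{equation}\label{family}
\phi_\theta=\theta+\Delta\tau^r,\qquad \Delta\in A\setminus\{0\}.
\end{equation}
For every $q$ and every $r\geq 2$, we give an explicit monomial $\Delta$ such that $\phi(A)$ is torsion-free and $W_\phi(N)\gg N^c$ for some $c>0$ (Theorem \ref{thmexist}). This settles the problem of \cite{CGL}, and it already contradicts the prediction \eqref{model}. The special choice of $\Delta$ is not essential: the proportion of the $\Delta$ of degree $n$ for which there are infinitely many universal Wieferich primes tends to one as $n\to\infty$ (Theorem \ref{thmalmost}). Furthermore, if $q$ is odd and $r$ is even and large enough, there is a monomial $\Delta$ such that (Theorem \ref{thmcount})
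$$W_\phi(N)\asymp\frac{q^{N/2}}{N}.$$
The rank $r=2$ is allowed here when $q$ is large with respect to the characteristic. In the last section, we deduce that infinitely many primes $P$ divide the non-zero $P$-adic $L$-value $L_P(\phi;1)$ of a fixed Drinfeld module (Corollary \ref{corL}). We also obtain, over constant field extensions, infinitely many Wieferich congruences modulo any fixed power of the prime (Theorem \ref{thmhigher}).

The mechanism is best explained by comparison with elliptic curves. Let $E/\mathbb Q$ be an elliptic curve. In the sense of J.~Silverman (\cite{SIL}), a prime number $p$ is a Wieferich prime for a point of $E$ if $\#E(\F_p)$ kills this point modulo $p^2$. Suppose that $E$ has complex multiplication. If $p$ is a large ordinary prime, then $E$ is the canonical lift of its reduction, and the map $E(\mathbb Z/p^2\mathbb Z)\to E(\F_p)$ splits (see the study of local torsion by C.~David and T.~Weston \cite{DW}). Hence, if $\#E(\F_p)=p$, that is if $p$ is anomalous in the sense of B.~Mazur (\cite{MAZ}), then $p$ is a Wieferich prime for all points at once. As Mazur observed, these anomalous primes are values of a quadratic polynomial, so that their infinitude is out of reach.

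The modules \eqref{family} have complex multiplication by $\F_{q^r}[\theta]$, and we prove the analogous criterion for them. It asks that two factors of $P$ over a constant field extension differ by a prescribed constant (Proposition \ref{propcrit}). Over function fields, such primes can be found. For this we use the substitution method of C.~Hall and P.~Pollack (\cite{HAL}, \cite{POL}) and, for the exponential lower bound, the theorem of W.~Sawin and M.~Shusterman on the quadratic Bateman--Horn conjecture (\cite{SS}).

All the Wieferich primes obtained here are anomalous. A Drinfeld module of rank one has only finitely many anomalous primes, so that Thakur's problem for the Carlitz module remains open. We also prove nothing about the infinitude of Wieferich primes for Drinfeld modules without complex multiplication.

\section{Preliminaries}

\subsection{Background on Wieferich primes}

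Let $p$ be the characteristic of $\F_q$. By a Drinfeld module of rank $r\geq 1$ over $A$ (a Drinfeld model in \cite{CGL}), we mean a morphism of $\F_q$-algebras $\phi:A\to A\{\tau\}$ such that
$$\phi_\theta=\theta+g_1\tau+\cdots+g_r\tau^r,\qquad g_r\neq 0.$$
Here $\tau$ acts on $A$-algebras by $x\mapsto x^q$. If $R$ is a commutative $A$-algebra, $\phi(R)$ denotes $R$ with the $A$-module structure given by $\phi$. If $M$ is a finite $A$-module, $[M]\in A$ denotes the characteristic polynomial of $\theta$ acting on the $\F_q$-vector space $M$.

Let $I$ be an ideal of $R$ and let $f\in R\{\tau\}$ have constant term $a$. Then $f(I)\subset I$, and
\begin{equation}\label{linear}
f(x)\equiv ax\pmod{I^2}\quad\text{for all }x\in I.
\end{equation}

\begin{lemma}\label{lemuniv}
Let $P$ be a prime of $A$. The following assertions are equivalent:\par
\noindent i) $\phi_P(A)\subset P^2A$;\par
\noindent ii) $P$ is $\phi$-Wieferich in every base $x\in A\setminus PA$.\par
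\noindent If they hold, then $[\phi(A/PA)]=P$.
\end{lemma}

\begin{proof}
Assume i) and let $x\notin PA$. The annihilators of $x$ modulo $P$ and modulo $P^2$ are proper ideals containing $P$, so both are equal to $PA$. Moreover $\phi(A/PA)$ is an $A/PA$-vector space with $q^{\deg P}$ elements, whence $[\phi(A/PA)]=P$.

Assume ii). Let $x\notin PA$, and let $a$ be the monic generator of the annihilator of $x$ in $\phi(A/PA)$. Then $\deg a\leq\deg P$. Applying ii) to $x$ and to $x+P$, we get $\phi_a(x)\equiv\phi_a(x+P)\equiv 0\pmod{P^2}$. By \eqref{linear}, $aP\equiv 0\pmod{P^2}$. Thus $a=P$ and $\phi_P(x)\in P^2A$. For $x\in PA$, the same conclusion follows from \eqref{linear}.
\end{proof}

In particular, a universal Wieferich prime satisfies $\phi_{[\phi(A/PA)]}(x)\equiv 0\pmod{P^2}$ for all $x\in A$. This is the literal analogue of the congruences of Wieferich, Silverman and Thakur, so our results hold as well if it is taken as the definition.

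\begin{lemma}\label{lemtors}
Let $\phi$ be given by \eqref{family}, with $r\geq 2$ and $\deg\Delta\neq 1$. Then $\phi(\overline{\F}_q[\theta])$ is a torsion-free $A$-module.
\end{lemma}

\begin{proof}
Let $x\neq 0$. Since $q^r\geq 4$ and $\deg\Delta\neq 1$, we have $\deg\Delta+(q^r-1)\deg x\neq 1$. Thus $\theta x$ and $\Delta x^{q^r}$ have distinct degrees, and $\deg\phi_\theta(x)>\deg x$. The elements $\phi_{\theta^i}(x)$, $i\geq 0$, therefore have distinct degrees and are linearly independent over $\F_q$.
\end{proof}

\subsection{$P$-adic $L$-series}\label{secL}

Let $z$ be an indeterminate. For a prime $P$, let $D_P(z)\in A[z]$ be the characteristic polynomial, evaluated at $\theta$, of the $\F_q[z]$-linear endomorphism $\theta+\sum_i g_iz^i\tau^i$ of $(A/PA)[z]$. The $P$-adic $L$-series of $\phi$ is
$$L_P(\phi;z)=\prod_{P'\neq P}\frac{P'}{D_{P'}(z)},$$
where $P'$ runs through the primes of $A$. Let $v_P$ be the $P$-adic valuation. We will use the following facts, only in Section \ref{secapp}. They are proved in \cite{CGL}, Section 2, and they rest on work of B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro (see in particular \cite{ATR}).

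The series $L_P(\phi;z)$ converges $P$-adically at $z=1$. There exists $u_\phi\in A$ such that, for every prime $P$ with $q^{\deg P}>2$,
\begin{equation}\label{class}
v_P(L_P(\phi;1))=v_P\bigl(\phi_{[\phi(A/PA)]}(u_\phi)\bigr)-1.
\end{equation}
If $\deg g_i<q^i$ for $i=1,\ldots,r$, then $u_\phi=1$.

\subsection{Irreducible polynomials}\label{secirr}

Let $r\geq 2$ and set $Q=q^r$. We fix a prime number $\ell$ dividing $Q-1$, which we take to be odd if possible. If this is not possible, then $4$ divides $Q-1$, because $Q\geq 4$. In both cases, $-1$ is an $\ell$th power in $\F_Q$.

We also fix a generator $\beta$ of $\F_Q^\times$ such that $\beta+1$ is not an $\ell$th power. Such a generator exists. Indeed, a generator $\beta$ is distinct from $-1$, and if $\beta+1$ is an $\ell$th power then $\beta^{-1}+1=(\beta+1)/\beta$ is not. We set
$$f_0=\theta^\ell,\qquad f_1=1-(1-\theta)^\ell.$$
Both polynomials fix $0$ and $1$. The next lemma is a variant of the substitution method of \cite{HAL} and \cite{POL}; for compositions of quadratic polynomials, see \cite{FMS}.

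\begin{lemma}\label{lemcomp}
Let $n\geq 0$. The $2^n$ polynomials
$$y=f_0\circ f_{i_1}\circ\cdots\circ f_{i_n},\qquad i_1,\ldots,i_n\in\{0,1\},$$
are distinct monic elements of $A$ of degree $\ell^{n+1}$. For each of them, $y(0)=0$ and $y+\beta$ is irreducible in $\F_Q[\theta]$.
\end{lemma}

\begin{proof}
Let $h\in\F_Q[\theta]$ be monic and irreducible, with $h(0)=\beta$ and $h(1)=\beta+1$. Let $\gamma$ be a root of $h$. The norms of $\gamma$ and $1-\gamma$ from $\F_Q(\gamma)$ to $\F_Q$ are $\pm\beta$ and $\beta+1$. Hence neither $\gamma$ nor $1-\gamma$ is an $\ell$th power in $\F_Q(\gamma)$. As $\ell$ is prime, $f_0-\gamma$ and $f_1-\gamma$ are irreducible over $\F_Q(\gamma)$. A root of $f_i-\gamma$ thus has degree $\ell\deg h$ over $\F_Q$, and $h\circ f_i$ is irreducible.

The polynomial $h\circ f_i$ again takes the values $\beta$ and $\beta+1$ at $0$ and $1$. It is monic if $i=0$. The leading coefficient of $f_1$ is $(-1)^{\ell+1}$, so $h\circ f_1$ is monic if $\ell$ divides $\deg h$. Starting from $h=\theta+\beta$, we obtain by induction that all the $y+\beta$ are monic and irreducible.

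Finally, let $n\geq 1$ and $m=\ell^{n+1}$. If $i_n=0$, then $y$ is a polynomial in $\theta^\ell$, and its coefficient of $\theta^{m-1}$ is zero. If $i_n=1$, then $y$ is a polynomial in $(\theta-1)^\ell$, and this coefficient is $-m$, which is non-zero since $\ell\neq p$. So $y$ determines $i_n$, and therefore also $f_0\circ f_{i_1}\circ\cdots\circ f_{i_{n-1}}$. By induction, the polynomials are distinct.
\end{proof}

\section{Reduction modulo $P^2$}

From now on, $\phi$ is given by \eqref{family} and $Q=q^r$. In this section we allow $r=1$.

Let $P$ be a prime of $A$ of degree $d$. Set $g=\gcd(r,d)$, $m=d/g$ and $F=\F_{q^g}\subset\F_Q$. We have
$$P=\prod_{\sigma\in{\rm Gal}(F/\F_q)}\pi^\sigma,$$
where $\pi$ is a prime of $F[\theta]$ of degree $m$ whose conjugates are pairwise distinct. Hence, for $n\geq 1$,
\begin{equation}\label{contract}
\pi^nF[\theta]\cap A=P^nA.
\end{equation}
By counting elements, we see that $A/P^nA\to F[\theta]/\pi^nF[\theta]$ is an isomorphism of $A$-algebras. Since $\tau^r$ commutes with $F$, the map $\phi$ extends to a morphism of $F$-algebras
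$$\phi:F[\theta]\to F[\theta]\{\tau^r\},$$
and the constant term of $\phi_a$ is $a$ for all $a\in F[\theta]$. We set
$$\varepsilon_\pi(\Delta)=\prod_{\pi(\zeta)=0}\Delta(\zeta)\in F.$$
This is the norm of $\Delta$ from $F[\theta]/\pi F[\theta]$ to $F$. It vanishes if and only if $P$ divides $\Delta$. The following computation is well known for twists of the Carlitz module.

\begin{lemma}\label{lemchar}
The characteristic polynomial of $\phi_\theta$ acting on the $F$-vector space $E=F[\theta]/\pi F[\theta]$ is $\pi-\varepsilon_\pi(\Delta)$.
\end{lemma}

\begin{proof}
Since $r/g$ is prime to $m$, the map $x\mapsto x^Q$ generates ${\rm Gal}(E/F)$. Thus, if $\zeta$ is a root of $\pi$, the roots of $\pi$ are the $\zeta_i=\zeta^{Q^i}$, $i\in\mathbb Z/m\mathbb Z$. The maps $x\mapsto x_i:=x(\zeta_i)$ form a system of coordinates on $E\otimes_F\overline{\F}_q$. For $x\in E$, we have
$$(\phi_\theta(x))_i=\zeta_ix_i+\Delta(\zeta_i)x_{i+1}.$$
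The characteristic polynomial of this cyclic matrix is $\prod_i(X-\zeta_i)-\prod_i\Delta(\zeta_i)$.
\end{proof}

\begin{proposition}\label{propcrit}
Assume that $P$ does not divide $\Delta$. The following assertions are equivalent:\par
\noindent i) $P$ is a universal Wieferich prime for $\phi$;\par
\noindent ii) $[\phi(A/PA)]=P$;\par
\noindent iii) $\pi-\pi^\sigma=\varepsilon_\pi(\Delta)$ for some $\sigma\in{\rm Gal}(F/\F_q)$, $\sigma\neq 1$.
\end{proposition}

\begin{proof}
Write $\varepsilon=\varepsilon_\pi(\Delta)\neq 0$. By Lemma \ref{lemuniv}, i) implies ii).

Assume ii). The characteristic polynomial of $\phi_\theta$ over $\F_q$ is the norm of its characteristic polynomial over $F$. So, by Lemma \ref{lemchar}, $\pi-\varepsilon$ is a monic divisor of $P$ of degree $m$ in $F[\theta]$. It is therefore a conjugate of $\pi$, and it is distinct from $\pi$. This is iii).

Assume iii). By Lemma \ref{lemchar} and the Cayley--Hamilton theorem,
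$$\phi_{\pi^\sigma}(F[\theta])=\phi_{\pi-\varepsilon}(F[\theta])\subset\pi F[\theta].$$
By \eqref{linear}, $\phi_\pi(\pi F[\theta])\subset\pi^2F[\theta]$. Since $\sigma\neq 1$, the product $\pi\pi^\sigma$ divides $P$. Hence $\phi_P(F[\theta])\subset\pi^2F[\theta]$, and i) follows from \eqref{contract}.
\end{proof}

Condition iii) cannot hold if $r=1$. It cannot hold either if $\Delta\in\F_q^\times$ and $p$ does not divide $r$. Indeed, in that case $\varepsilon_\pi(\Delta)\in\F_q^\times$, and taking the trace from $F$ to $\F_q$ in iii) would give $g\,\varepsilon_\pi(\Delta)=0$.

\begin{corollary}\label{corcrit}
Let $r\geq 2$ and let $\beta$ be as in Section \ref{secirr}. Let $y\in A$ be monic and such that $\pi=y+\beta$ is irreducible in $\F_Q[\theta]$. Then
$$P_y:=\prod_{i=0}^{r-1}(y+\beta^{q^i})$$
is a prime of $A$ of degree $r\deg y$. If $\varepsilon_\pi(\Delta)=\beta-\beta^q$, it is a universal Wieferich prime for $\phi$.
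\end{corollary}

\begin{proof}
The $r$ conjugates of $\pi$ are distinct, so $P_y$ is a prime, and $F=\F_Q$ for this prime. If $\varepsilon_\pi(\Delta)=\beta-\beta^q\neq 0$, then $P_y$ does not divide $\Delta$, and condition iii) holds for the automorphism $\sigma:b\mapsto b^q$.
\end{proof}

\section{Infinitude of Wieferich primes}

In this section $r\geq 2$, and $\ell$ and $\beta$ are as in Section \ref{secirr}.

\subsection{The case of a monomial}

For a prime $\pi$ of $\F_Q[\theta]$ and an integer $\nu\geq 0$, we have
\begin{equation}\label{monomial}
\varepsilon_\pi((-\theta)^\nu)=\pi(0)^\nu.
\end{equation}

\begin{theorem}\label{thmexist}
Let $q$ be any prime power and let $r\geq 2$. Let $\nu\in\{0,\ldots,Q-2\}$ be the integer such that $\beta^\nu=\beta-\beta^q$, and let
$$\phi_\theta=\theta+(-\theta)^\nu\tau^r.$$
Then $\phi(A)$ is torsion-free and, for every $n\geq 0$, $\phi$ has at least $2^n$ universal Wieferich primes of degree $r\ell^{n+1}$. In particular,
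$$W_\phi(N)\gg N^{\log 2/\log\ell}\quad\text{as }N\to\infty,$$
and $\phi$ has infinitely many Wieferich primes in every base $x\in A\setminus\{0\}$.
\end{theorem}

\begin{proof}
The integer $\nu$ exists because $\beta$ generates $\F_Q^\times$ and $\beta\neq\beta^q$. We have $\nu\neq 1$, since $\beta^q\neq 0$. So $\phi(A)$ is torsion-free by Lemma \ref{lemtors}.

Let $y$ be one of the $2^n$ polynomials of Lemma \ref{lemcomp}, and let $\pi=y+\beta$. By \eqref{monomial},
$$\varepsilon_\pi((-\theta)^\nu)=\beta^\nu=\beta-\beta^q.$$
By Corollary \ref{corcrit}, $P_y$ is a universal Wieferich prime. These primes are distinct, because $y+\beta$ is the only prime factor of $P_y$ in $\F_Q[\theta]$ with constant term $\beta$. Only finitely many of them divide a given $x\neq 0$, so the last assertion follows from Lemma \ref{lemuniv}.
\end{proof}

The same argument applies to $y=\theta$. For $q=r=2$, we have $\ell=3$ and $\nu=0$, and we recover the example of the introduction. For $q=3$ and $r=2$, we have $\ell=2$, and we can take $\beta=1+\sqrt{-1}$, for which $\nu=2$. Thus the polynomials $(\theta^{2^j}+1)^2+1$, $j\geq 0$, are universal Wieferich primes for $\phi_\theta=\theta+\theta^2\tau^2$.

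\subsection{The case of a general coefficient}

We saw after Proposition \ref{propcrit} that some of the modules \eqref{family} have no universal Wieferich prime. Such exceptions are rare.

\begin{theorem}\label{thmalmost}
Let $q$ be any prime power and let $r\geq 2$. There exists $\eta>0$ with the following property. Among the polynomials $\Delta\in A$ of degree $n$, the proportion of those for which $\phi_\theta=\theta+\Delta\tau^r$ has only finitely many universal Wieferich primes is $O(n^{-\eta})$.
\end{theorem}

For $j\geq 0$, we set $\pi_j=\theta^{\ell^j}+\beta$. It is irreducible by Lemma \ref{lemcomp}. Let $P_j$ be the prime of $A$ below $\pi_j$, which has degree $r\ell^j$, and write $\varepsilon_j=\varepsilon_{\pi_j}$. Let $v_\ell$ be the $\ell$-adic valuation on $\mathbb Z$ and set $v=v_\ell(Q-1)$. We first show that the values $\varepsilon_j(\Delta)$ repeat.

\begin{lemma}\label{lemperiod}
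Let $h\geq 1$, and assume that no prime factor of $\Delta$ has degree divisible by $\ell^h$. Then, for every $j\geq v+h$, there are infinitely many $j'$ such that $\varepsilon_{j'}(\Delta)=\varepsilon_j(\Delta)$.
\end{lemma}

\begin{proof}
Let $M$ be the least common multiple of the degrees of the prime factors of $\Delta$. Write $\Delta=c\prod_i(\delta_i-\theta)$, with $c\in\F_q^\times$ and $\delta_i\in\F_{Q^M}$. Then
$$\varepsilon_j(\Delta)=c^{\ell^j}\prod_i(\delta_i^{\ell^j}+\beta).$$
So $\varepsilon_j(\Delta)$ depends only on $\ell^j$ modulo $Q^M-1$. Since $\ell$ is odd or $4$ divides $Q-1$, we have
$$v_\ell(Q^M-1)=v+v_\ell(M)<v+h.$$
Hence, for $j\geq v+h$, there are infinitely many $j'$ with $\ell^{j'}\equiv\ell^j\pmod{Q^M-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmalmost}]
Choose $\Delta$ uniformly at random among the polynomials of degree $n$. It is then uniformly distributed modulo any monic polynomial of degree at most $n$. Let $h$ be the largest integer such that $r\ell^{v+2h}\leq n$. We may assume that $h\geq 1$, and we have $\ell^h\gg\sqrt n$.

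There are at most $q^d/d$ primes of degree $d$. So the probability that $\Delta$ has a prime factor of degree divisible by $\ell^h$ is at most
$$\sum_{d\leq n,\ \ell^h\mid d}\frac1d\leq\frac{1+\log n}{\ell^h}.$$

Next, the event $\varepsilon_j(\Delta)=\beta-\beta^q$ depends only on $\Delta$ modulo $P_j$. The norm map of an extension of finite fields is surjective, so this event has probability
$$\frac{Q^{\ell^j}-1}{(Q-1)Q^{\ell^j}}\geq\frac1Q.$$
The product of the $P_j$ for $v+h\leq j<v+2h$ has degree at most $n$. By the Chinese remainder theorem, the $h$ corresponding events are independent. The probability that none of them occurs is thus at most $(1-1/Q)^h$.

Both bounds are $O(n^{-\eta})$ for some $\eta>0$. Outside these two cases, Lemma \ref{lemperiod} gives infinitely many $j'$ with $\varepsilon_{j'}(\Delta)=\beta-\beta^q$. Each $P_{j'}$ is a universal Wieferich prime by Corollary \ref{corcrit}.
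\end{proof}

\section{The number of universal Wieferich primes}

In this section $q$ is odd, and the implied constants may depend on $q$ and $\phi$. We prove the following result.

\begin{theorem}\label{thmcount}
Let $q$ be odd.\par
\noindent 1) For every $\phi$ given by \eqref{family}, we have $W_\phi(N)\ll q^{N/2}/N$.\par
\noindent 2) Assume that $r$ is even and that $k=q^{r/2}$ satisfies $k>2^{10}3^2e^2p^4$. Let $\nu$ be an integer such that $0<\nu<Q-1$,
$$\nu\equiv\frac{k+1}{2}\pmod{k+1},\qquad\nu\equiv 2\text{ or }3\pmod{k-1}.$$
Let $\phi_\theta=\theta+(-\theta)^\nu\tau^r$. Then $\phi(A)$ is torsion-free, and $W_\phi(N)\asymp q^{N/2}/N$ as $N\to\infty$.
\end{theorem}

Such an integer $\nu$ exists, because $\gcd(k-1,k+1)=2$ and one of $2$, $3$ has the parity of $(k+1)/2$. We need two estimates before giving the proof.

\subsection{Prime values of a quadratic polynomial}

Here $k$ is any power of $p$, and $R=\F_k[\theta]$. For $D\in R\setminus\{0\}$, we write $|D|=k^{\deg D}$. Let $\alpha\in\F_{k^2}^\times$ be such that $\alpha^k=-\alpha$, so that $\alpha^2$ is a non-square element of $\F_k$. For $m\geq 1$, let $\mathcal Y_m$ be the set of monic $y\in R$ of degree $m$ such that $y+\alpha$ is irreducible over $\F_{k^2}$. Equivalently, $y^2-\alpha^2$ is a prime of $R$.

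For a prime $\mathfrak l$ of $R$, let $\rho(\mathfrak l)$ be the number of square roots of $\alpha^2$ modulo $\mathfrak l$. It is $2$ if $\deg\mathfrak l$ is even, and $0$ otherwise.

\begin{lemma}\label{lemSS}
If $k>2^{10}3^2e^2p^4$, then $\#\mathcal Y_m\geq(\frac12+o(1))\,k^m/m$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Under this hypothesis on $k$, \cite{SS}, Theorem 1.2, gives the Bateman--Horn asymptotic formula for every monic, irreducible and separable quadratic polynomial in $R[T]$. For $T^2-\alpha^2$, it reads
$$\#\mathcal Y_m\sim\frac{\mathfrak S}{2}\,\frac{k^m}{m},\qquad\mathfrak S=\prod_{\mathfrak l}\frac{1-\rho(\mathfrak l)/|\mathfrak l|}{1-1/|\mathfrak l|},$$
the primes being ordered by degree. It remains to check that $\mathfrak S\geq 1$.

Let $n_j$ be the number of primes of $R$ of degree $j$. If $j$ is even, then $jn_j\leq k^j-2$, and these primes contribute to $\log\mathfrak S$ the amount
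$$-n_j\log\Bigl(1+\frac1{k^j-2}\Bigr)\geq-\frac1j.$$
We have $n_1=k$, and $jn_j\geq k^j-2k^{j/3}$ for odd $j\geq 3$. So, if $j$ is odd, the contribution is
$$-n_j\log(1-k^{-j})\geq\frac{n_j}{k^j}\geq\frac1{j+1}.$$
Grouping each odd degree with the next one, we get $\log\mathfrak S\geq 0$.
\end{proof}

\begin{lemma}\label{lemsieve}
For any power $k$ of $p$, each residue class modulo $\theta^k-\theta$ contains at most $(6+o(1))\,k^{m-k}/m$ elements of $\mathcal Y_m$, as $m\to\infty$.
\end{lemma}

\begin{proof}
We use Selberg's sieve. Choose $y$ uniformly at random among the $k^{m-k}$ monic polynomials of degree $m$ in the class. Set $L=\lfloor(m-k)/4\rfloor$. Then $y$ is uniformly distributed modulo any monic polynomial of degree at most $4L$ which is prime to $\theta^k-\theta$.

For a prime $\mathfrak l$ of even degree at most $2L$, set
$$\delta(\mathfrak l)=\frac2{|\mathfrak l|},\qquad w(\mathfrak l)=\frac{\delta(\mathfrak l)}{1-\delta(\mathfrak l)},\qquad X_{\mathfrak l}=\frac{\delta(\mathfrak l)-\mathbf 1_{\mathfrak l\mid y^2-\alpha^2}}{1-\delta(\mathfrak l)}.$$
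The random variable $X_{\mathfrak l}$ has mean zero and variance $w(\mathfrak l)$. Let $\mathcal D$ be the set of monic $D\in R$ of degree at most $2L$ all of whose prime factors have even degree. For squarefree $D\in\mathcal D$, define $X_D$ and $w(D)$ by multiplicativity. Let $X$ and $G$ be the sums of the $X_D$ and of the $w(D)$ over these $D$.

By the Chinese remainder theorem, the $X_D$ are pairwise orthogonal and $X_D^2$ has mean $w(D)$. So $X^2$ has mean $G$. If $y\in\mathcal Y_m$, then $X_{\mathfrak l}=w(\mathfrak l)$ for all $\mathfrak l$ as above, and $X=G$. Hence $y\in\mathcal Y_m$ with probability at most $1/G$.

Let $\Omega(D)$ be the number of prime factors of $D$, counted with multiplicity. Since $w(\mathfrak l)=\sum_{i\geq 1}\delta(\mathfrak l)^i$, we have
$$G\geq\sum_{D\in\mathcal D}\frac{2^{\Omega(D)}}{|D|}.$$
For $1\leq j\leq L$, there are $k^{2j}(1-1/k)$ coprime pairs $(a,b)\in R^2$ with $a$ monic of degree $j$ and $\deg b<j$. For such a pair, $D=a^2-\alpha^2b^2$ is monic of degree $2j$. It lies in $\mathcal D$, because $\alpha^2$ is a square modulo each of its prime factors. By unique factorization in $\F_{k^2}[\theta]$, a given $D$ is the norm of at most $2^{\Omega(D)}$ monic polynomials $a+\alpha b$. Thus $G\geq L(1-1/k)\geq 2L/3$, and $1/G\leq(6+o(1))/m$.
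\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thmcount}, 1)]
Let $P$ be a universal Wieferich prime of degree $d$ which does not divide $\Delta$. Let $g$, $m$, $\pi$ and $\sigma$ be as in Proposition \ref{propcrit}. All the coefficients of $\pi$, except the constant one, are fixed by $\sigma$.

If $\sigma$ has order at least $3$, this leaves $O(q^{d/3})$ possibilities for $\pi$. If $\sigma$ has order $2$, set $k=q^{g/2}$. Then $\pi=y+\alpha$, where $\alpha=(\pi-\pi^\sigma)/2$ is a non-zero constant with $\alpha^k=-\alpha$, and $y\in\F_k[\theta]$. There are at most $k-1$ choices for $\alpha$. By Lemma \ref{lemsieve}, each of them leaves $O(k^m/m)=O(q^{d/2}/d)$ choices for $y$. We conclude by summing over $d\leq N$.
\end{proof}

\subsection{The lower bound}

We now take $k$ and $\nu$ as in assertion 2), so that $Q=k^2$, and we fix $\alpha$. By Lemma \ref{lemSS}, many primes of $\F_Q[\theta]$ differ from their conjugate over $\F_k$ by a constant. We have to make this constant equal to the one in Proposition \ref{propcrit}, and we do so by an affine change of variable. Let $S$ be the set of $s\in\F_k$ for which there exists $u\in\F_k^\times$ with
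\begin{equation}\label{scaling}
u^{\nu-1}(s+\alpha)^\nu=2\alpha.
\end{equation}

\begin{lemma}\label{lemS}
We have $\#S\geq 3$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a generator of $\F_Q^\times$, and set $\lambda=\gamma^{(k+1)/2}$. Then $\lambda^2$ generates $\F_k^\times$ and $\lambda^k=-\lambda$. So $2\alpha=\lambda^i$ with $i$ odd. We also have $\nu=j(k+1)/2$ with $j$ odd. If $s+\alpha=\gamma^n$, then
$$2\alpha(s+\alpha)^{-\nu}=\lambda^{i-nj}.$$
When $n\equiv ij\pmod 4$, this is the square of an element of $\F_k^\times$. It is then a $(\nu-1)$th power in $\F_k^\times$, because $\nu-1\equiv 1$ or $2\pmod{k-1}$. Thus, if $\chi$ is a character of $\F_Q^\times$ of order $4$, the set $S$ contains every $s$ with $\chi(s+\alpha)=\chi(\gamma)^{ij}$.

For every non-trivial character $\psi$ of $\F_{k^2}^\times$, we have (see \cite{KAT1})
$$\Bigl|\sum_{s\in\F_k}\psi(s+\alpha)\Bigr|\leq\sqrt k.$$
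Applying this to $\chi$, $\chi^2$ and $\chi^3$, we get $\#S\geq(k-3\sqrt k)/4\geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}, 2)]
As $\nu\neq 1$, the module $\phi(A)$ is torsion-free by Lemma \ref{lemtors}. Let $m$ be a large integer prime to $k-1$.

By Lemma \ref{lemS}, the $y\in R$ such that $y(c)\notin S$ for all $c\in\F_k$ form at most $(k-3)^k\leq e^{-3}k^k$ classes modulo $\theta^k-\theta$. By Lemma \ref{lemsieve}, at most $(6e^{-3}+o(1))\,k^m/m$ of them belong to $\mathcal Y_m$. Since $6e^{-3}<1/2$, Lemma \ref{lemSS} shows that there are $\gg k^m/m$ elements $y\in\mathcal Y_m$ such that $s=y(c)\in S$ for some $c\in\F_k$.

For such $y$ and $c$, let $u$ be as in \eqref{scaling}. Since $m$ is prime to $k-1$, there is $a\in\F_k^\times$ with $a^{-m}=u$. We set
$$\pi=u\,\bigl(y(a\theta+c)+\alpha\bigr).$$
This is a monic irreducible element of $\F_Q[\theta]$ of degree $m$. Let $\sigma$ be the non-trivial automorphism of $\F_Q/\F_k$. By \eqref{scaling} and \eqref{monomial},
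\begin{equation}\label{match}
\pi-\pi^\sigma=2u\alpha=u^\nu(s+\alpha)^\nu=\pi(0)^\nu=\varepsilon_\pi((-\theta)^\nu).
\end{equation}
The triple $(\pi,a,c)$ determines $y$, so we obtain $\gg k^m/m$ distinct polynomials $\pi$.

Suppose that the coefficients of $\pi$ lie in a proper subfield $F'$ of $\F_Q$. Then $F'\neq\F_k$, because $\pi\neq\pi^\sigma$. So $F'\cap\F_k$ is a proper subfield of $\F_k$, and it contains all the coefficients of $\pi$ except the constant one. There are only $O(k^{m/2})$ such $\pi$, and we discard them.

Each remaining $\pi$ has $r$ distinct conjugates over $\F_q$. Their product is a prime of $A$ of degree $rm$, and it is a universal Wieferich prime by \eqref{match} and Proposition \ref{propcrit}. Each of these primes comes from at most $r$ polynomials $\pi$. Hence there are $\gg q^{rm/2}/m$ universal Wieferich primes of degree $rm$. Taking for $m$ the largest integer prime to $k-1$ with $rm\leq N$, we get $W_\phi(N)\gg q^{N/2}/N$. The reverse inequality is assertion 1).
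\end{proof}

\section{Application to $L$-values and higher congruences}\label{secapp}

\subsection{Divisibility of $P$-adic $L$-values}

\begin{corollary}\label{corL}
Let $\phi$ be as in Theorem \ref{thmexist}. Then there are infinitely many primes $P$ such that
$$L_P(\phi;1)\neq 0\quad\text{and}\quad L_P(\phi;1)\equiv 0\pmod P.$$
If $\phi$ is as in assertion 2) of Theorem \ref{thmcount}, there are $\gg q^{N/2}/N$ such primes of degree at most $N$, as $N\to\infty$.
\end{corollary}

\begin{proof}
In both cases $\nu<q^r$, so that $u_\phi=1$. Let $P$ be a universal Wieferich prime of degree at least $2$. By Lemma \ref{lemuniv} and \eqref{class},
$$v_P(L_P(\phi;1))=v_P(\phi_P(1))-1\geq 1.$$
This valuation is finite, because $1$ is not a torsion point.
\end{proof}

\subsection{Congruences modulo higher powers}

For $n\geq 2$, the series $\sum_Pq^{-n\deg P}$ converges. The model behind \eqref{model} therefore predicts that a non-torsion point has the same annihilator modulo $P$ and modulo $P^{n+1}$ for only finitely many $P$, and likewise over any finite extension. This prediction fails too.

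\begin{theorem}\label{thmhigher}
Let $\phi$ be as in Theorem \ref{thmexist}. Let $n$ be a power of $p$, let $B=\F_{Q^n}[\theta]$, and let $\xi\in\F_{Q^n}$ have non-zero trace to $\F_Q$. Then $\xi$ is not a torsion point of $\phi(B)$, and there are infinitely many primes $\pi$ of $B$ such that $\xi$ has the same annihilator in the $A$-modules $\phi(B/\pi B)$ and $\phi(B/\pi^{n+1}B)$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lemtors}. Let $m$ be a power of $\ell$, and set
$$\pi=\theta^m+\beta,\qquad\varepsilon=\beta-\beta^q,\qquad\pi'=\pi-\varepsilon=\theta^m+\beta^q.$$
Let $P$ be the prime of $A$ below $\pi$ and $\pi'$. Since $m$ is prime to $n$, the polynomial $\pi$ remains irreducible in $B$.

Consider $\phi_{\pi'}(X)$ modulo $\pi$. It has degree $Q^m$ in $X$, and its coefficient of $X$ is $-\varepsilon$. By Lemma \ref{lemchar} and \eqref{monomial}, it vanishes on $\F_Q[\theta]/\pi\F_Q[\theta]\simeq\F_{Q^m}$. Therefore
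$$\phi_{\pi'}\equiv\varepsilon(\tau^{rm}-1)\pmod\pi.$$
Since $n$ is a power of $p$, we have
$$(\tau^{rm}-1)^n=\tau^{rmn}-1,\qquad(\tau^{rm}-1)^{n-1}=\sum_{i=0}^{n-1}\tau^{rmi}.$$
The first operator kills $\xi$. The second one sends $\xi$ to its trace, because $m$ is prime to $n$. So the annihilator of $\xi$ in the $\F_Q[\theta]$-module $\phi(B/\pi B)$ is generated by $(\pi')^n$. By \eqref{contract}, its annihilator in $A$ is $P^nA$.

Finally, applying \eqref{linear} $n$ times, we get $\phi_{\pi^n}(\pi B)\subset\pi^{n+1}B$. As $(\pi\pi')^n$ divides $P^n$, it follows that $\phi_{P^n}(\xi)\in\pi^{n+1}B$. So the annihilator of $\xi$ modulo $\pi^{n+1}$ is also $P^nA$.
\end{proof}

\end{document}
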